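# Fine regularity of boundary points for arbitrary nonnegative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona characterized the finely regular boundary points of $-\Delta+V$ in a Lipschitz domain when $0\le V\le C\,\mathrm{dist}(\cdot,\partial\Omega)^{-2}$. We remove the growth assumption and give a necessary and sufficient condition for every Borel potential $V\ge0$, in a larger class of domains. For form-bounded potentials we show that Ancona's integral test remains valid and follows from two-sided exponential estimates for the Martin and Green kernels. The constant in the exponent tends to $1$ as the form bound tends to $0$. We also show that Ancona's theorem fails in John domains.

## 1. Introduction

### 1.1. Known results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain with Green function $G$, and let $\delta=\mathrm{dist}(\cdot,\partial\Omega)$. Let $K_y$ be the Martin kernel, normalized by $K_y(x_0)=1$. For locally bounded $V\ge0$, let $\tilde K_y^V$ be the greatest minorant of $K_y$ that solves $\Delta u=Vu$. The point $y$ is *finely regular* if $\tilde K^V_y\not\equiv0$.

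Ancona [4, Theorem 1.1] proved that **if $V\le C\delta^{-2}$**, then $y$ is finely regular if and only if
$$\int_\Omega G(x_0,z)V(z)K_y(z)\,dz<\infty. \tag{1.1}$$
His Theorem 7.4 extends this to operators in divergence form. To my knowledge this remains the best explicit necessary and sufficient condition. The closest other results are these.

* Véron and Yarur [16] proved that (1.1) is sufficient for locally bounded $V$ in smooth domains. They posed the problem of finding conditions on $V$ that make it necessary.
* Grigor'yan and Hansen [9] studied the related Liouville problem for general potentials. They gave a characterization by the existence of an auxiliary thin set, and separate necessary and sufficient conditions of Wiener type.
* Wiener tests are known for potentials at interior points (Dal Maso and Mosco [7]). They are also known for minimal thinness, where Aikawa [5] gave a test on Whitney cubes.
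* Let $G^V$ be the Green function of $-\Delta+V$, and put
$$I_V(x,y)=\frac1{G(x,y)}\int_\Omega G(x,z)V(z)G(z,y)\,dz .$$
The lower bound $G^V\ge Ge^{-I_V}$ holds in great generality [10]. For potentials of the opposite sign, Frazier, Nazarov and Verbitsky [8] proved $G^{-V}\le Ge^{CI_V}$ when $V$ has form bound less than $1$. For $|V|\le C\delta^{-2}$, Marcus [14] estimated $G^V$ in terms of the ground state of the perturbed operator.

### 1.2. Setting

From now on $\Omega\subset\mathbb R^N$, $N\ge2$, is any bounded domain and
$$L=-\mathrm{div}(\mathbf A\nabla)+\gamma,\qquad \mathcal E(f)=\int_\Omega \big(\mathbf A\nabla f\cdot\nabla f+\gamma f^2\big).$$
Here $\mathbf A$ is measurable, symmetric and uniformly elliptic, and $0\le\gamma\le C\delta^{-2}$. The kernels $G$ and $K_y$ and the word "harmonic" refer to $L$. Boundary points are points of the Martin boundary, which is $\partial\Omega$ when $\Omega$ is Lipschitz.

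For a Borel function $V:\Omega\to[0,\infty]$, define $\tilde K_y^V$ and $G^V$ as the decreasing limits of the corresponding objects for $L+\min(V,n)$. For locally bounded $V$ this is the usual definition (see §2). We call $y$ finely regular if $\tilde K_y^V\not\equiv0$. We use the convention $\infty\cdot0=0$.

We shall use two conditions.

**(H)** $\int f^2\delta^{-2}\le C\int|\nabla f|^2$ for all $f\in H^1_0(\Omega)$.

**(G)** There is $\kappa\ge1$ such that, for distinct $z_1,\dots,z_4\in\Omega$ and $G_{ij}=G(z_i,z_j)$,
$$\min\{G_{12}G_{34},\,G_{14}G_{23}\}\le\kappa\,G_{13}G_{24}.$$

Both hold, for every such $L$, in Lipschitz domains, NTA domains and simply connected planar domains. More generally, (G) holds in every Gromov hyperbolic domain satisfying (H) (§6). It also holds whenever $G$ is quasi-metrically modifiable in the sense of [8], by [8, Lemma 2.2].

### 1.3. New results

Partition $\Omega$ into dyadic Whitney cubes $Q$ with $4\,\mathrm{diam}\,Q\le\mathrm{dist}(Q,\partial\Omega)\le10\,\mathrm{diam}\,Q$. Write $x_Q$ for the centre, $\ell_Q$ for the side length, and $2Q$ for the open concentric double. Define
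$$\Gamma_Q(V)=\inf_{\phi\in H^1_0(2Q)}\Big\{\int_{2Q}|\nabla\phi|^2+\int_QV(1-\phi)^2\Big\}.$$
This is a local version of the scattering length [11] and of the capacity in [7]. It depends only on $V|_Q$, and $\Gamma_Q(V)\le\min\{\int_QV,\ C_N\ell_Q^{N-2}\}$.

**Theorem A.** *Assume (G) and (H), and let $V:\Omega\to[0,\infty]$ be any Borel function. A boundary point $y$ is finely regular if and only if*
$$S_V(y):=\sum_{Q:\ x_0\notin 2Q}G(x_0,x_Q)\,K_y(x_Q)\,\Gamma_Q(V)<\infty .$$
*Moreover $\tilde K_y^V(x_0)\le e^{-S_V(y)/C}$. If $V$ vanishes on the finitely many omitted cubes, then also $\tilde K_y^V(x_0)\ge1-CS_V(y)$. The constant $C$ depends only on $\Omega$ and $L$.*

For $L=-\Delta$ in a $C^{1,\alpha}$ domain the criterion reads
$$\sum_Q\frac{\ell_Q^2}{|x_Q-y|^N}\,\Gamma_Q(V)<\infty .$$

If $V\le C\delta^{-2}$, then $\Gamma_Q(V)\asymp\int_QV$ (see §2), and we recover (1.1). If $V=\infty\cdot1_E$ with $E$ open, we recover the Whitney-cube test for minimal thinness.

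Theorem A also shows that every $V$ has the same finely regular points as
$$V^\sharp=\sum_Q\Gamma_Q(V)\,|Q|^{-1}1_Q\le C_N\delta^{-2}.$$
Hence, in Lipschitz domains, Ancona's almost-everywhere cone criterion [4, Theorem 1.3] holds for all $V\ge0$, with $V^\sharp$ in the cone integral.

Next let $\lambda(V)$ be the least $\lambda\in[0,\infty]$ such that $\int Vf^2\le\lambda\,\mathcal E(f)$ on $H^1_0(\Omega)$. Under (H) it is finite when $V\le C\delta^{-2}$, but its finiteness requires no pointwise bound on $V$. For a boundary point $y$ put
$$I_V(x,y)=\frac1{K_y(x)}\int_\Omega G(x,z)V(z)K_y(z)\,dz.$$

**Theorem B.** *Assume (G) and $\lambda(V)\le\lambda<\infty$. For all $x\in\Omega$,*
$$e^{-I_V(x,y)}\le\frac{\tilde K_y^V(x)}{K_y(x)}\le e^{-c\,I_V(x,y)}\qquad(y\text{ a boundary point}),$$
$$e^{-I_V(x,y)}\le\frac{G^V(x,y)}{G(x,y)}\le e^{-c\,I_V(x,y)}\qquad(y\in\Omega\setminus\{x\}).$$
*The constant $c=c(\kappa,\lambda)$ satisfies*
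$$c(\kappa,\lambda)\ge\frac1{8\kappa^3(1+\lambda)},\qquad\lim_{\lambda\to0}c(\kappa,\lambda)=1 .$$

The lower bounds are the known ones; the upper bounds are new. They show that (1.1) is necessary and sufficient for every locally bounded, form-bounded $V$. This answers the question of [16] for that class. They also give an exact logarithmic rate.

**Corollary.** *Assume (G) and (H). Let $V$ be locally bounded, with $\delta^2V\to0$ as $\delta\to0$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all distinct $x,y\in\Omega$,*
$$(1-\varepsilon)I_V(x,y)-C_\varepsilon\le\log\frac{G(x,y)}{G^V(x,y)}\le I_V(x,y).$$

Without (H) there is still a complete, though less local, criterion. With $h=K_y$, put
$$\mathcal C(W)=\inf_{f\in H^1_0(\Omega)}\Big\{\mathcal E(f)+\int W(h-f)^2\Big\}. \tag{1.2}$$

**Theorem C.** *Assume (G). Let $\Lambda=2\kappa^2$ and $E_k=\{\Lambda^k\le K_y/G(x_0,\cdot)<\Lambda^{k+1}\}$. For any Borel $V:\Omega\to[0,\infty]$, the point $y$ is finely regular if and only if $\sum_{k\ge0}\Lambda^{-k}\,\mathcal C(V1_{E_k})<\infty$.*

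Section 7 proves three sharpness statements.

* Form-boundedness is necessary for the upper bound of Theorem B to hold for a potential and all smaller ones. The order $1/\lambda$ of $c$ is optimal.
* The test (1.1) extends to no class $V\le\omega(\delta)\delta^{-2}$ with $\omega(0+)=\infty$.
* Ancona's theorem is false in a John domain satisfying (H), so (G) cannot be dropped.

The proof in [4] relies on the boundary Harnack principle for $L+V$, which is unavailable for general $V$. We use only the unperturbed Green function. The use of Hardy's inequality to pass between energy and Whitney cubes is inspired by [4] and [13].

## 2. Preliminaries

We treat two cases together: either $h=K_y$ and $D=\Omega$, or $h=G(\cdot,y)$ and $D=\Omega\setminus\{y\}$. In both, $h$ is positive and harmonic in $D$. Points are polar, so $G$ is the Green function of $D$ and $H_0^1(D)=H^1_0(\Omega)$. Testing $Lh=0$ with $h\phi^2$ gives
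$$\mathcal E(h\phi)=\int h^2\,\mathbf A\nabla\phi\cdot\nabla\phi \tag{2.1}$$
for bounded $\phi\in H^1$ with compact support in $D$.

Let $(X_t,\mathbb P_z)$ be the Doob $h$-transform of the diffusion generated by $-L$ in $D$, with lifetime $\zeta$. It is a continuous strong Markov process with Green kernel $\theta(z,\xi)h(\xi)^2d\xi$, where
$$\theta(z,\xi)=\frac{G(z,\xi)}{h(z)h(\xi)} .$$
Let $\tau_n$ be the exit times from a smooth exhaustion $D_n\Subset D$. Since $h$ is harmonic, $\tau_n<\zeta$ and $\tau_n\uparrow\zeta$ almost surely. Put
$$w_V(z)=\mathbb E_z\exp\Big(-\int_0^\zeta V(X_t)\,dt\Big),\qquad p_V=1-w_V,$$
$$I_V(z)=\mathbb E_z\int_0^\zeta V(X_t)\,dt=\int\theta(z,\xi)h(\xi)^2V(\xi)\,d\xi=I_V(z,y).$$

By the Feynman–Kac formula, $hw_V=\tilde K_y^V$ in the first case and $hw_V=G^V(\cdot,y)$ in the second. For instance, let $h=K_y$ and let $V$ be locally bounded. Replacing $\zeta$ by $\tau_n$ in $hw_V$ gives the solution of $(L+V)u=0$ in $D_n$ with boundary data $h$. These solutions decrease to the greatest $(L+V)$-harmonic minorant of $h$. The general case follows because $V_n\uparrow V$ implies $w_{V_n}\downarrow w_V$.

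Jensen's inequality gives $w_V\ge e^{-I_V}$, which proves the lower bounds in Theorem B. The inequality
$$1-e^{-s-t}\le(1-e^{-s})+(1-e^{-t})\qquad(s,t\ge0) \tag{2.2}$$
gives
$$p_{\sum_jV_j}\le\sum_jp_{V_j}. \tag{2.3}$$

Call $W\ge0$ *simple* if it is bounded and has compact support in $D$. For simple $W$,
$$1-e^{-\int_0^\zeta W(X_s)ds}=\int_0^\zeta W(X_t)\,e^{-\int_t^\zeta W(X_s)ds}\,dt\quad\text{a.s.}$$
The Markov property therefore yields
$$p_W(z)=\int\theta(z,\xi)\,(h^2Ww_W)(\xi)\,d\xi. \tag{2.4}$$
Thus $f=hp_W=G(Whw_W)$ lies in $H^1_0(\Omega)$ and solves $Lf=W(h-f)$. So it is the minimizer in (1.2), a definition we now use for both choices of $h$. Since $\mathcal E(f)=\int W(h-f)f$, we get
$$\mathcal C(W)=\int h^2Ww_W\qquad(W\text{ simple}). \tag{2.5}$$

If simple $W_n$ increase a.e. to $W$, then $\mathcal C(W_n)\uparrow\mathcal C(W)$. Indeed, when the limit is finite, the minimizers have a subsequence converging weakly in $H^1_0$ and a.e. Lower semicontinuity and Fatou's lemma then give $\mathcal C(W)\le\lim\mathcal C(W_n)$. The same argument applies to $\Gamma_Q$. Consequently (2.4) and (2.5) give, for any Borel $W\ge0$ and constants $0<m_1\le m_2<\infty$,
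$$m_1\le\theta(z,\cdot)\le m_2\ \text{ on }\{W>0\}\quad\Longrightarrow\quad m_1\mathcal C(W)\le p_W(z)\le m_2\,\mathcal C(W). \tag{2.6}$$

Finally, if $\lambda(W)\le\lambda$, then
$$\|h\|_{L^2(W)}\le\sqrt{\lambda\mathcal E(f)}+\|h-f\|_{L^2(W)}\qquad(f\in H^1_0(\Omega)).$$
By Cauchy–Schwarz,
$$\mathcal C(W)\ge\frac1{1+\lambda}\int h^2W. \tag{2.7}$$
The same argument, with Poincaré's inequality in $2Q$, shows that $\Gamma_Q(V)\ge(1+C_Na)^{-1}\int_QV$ when $V\le a\delta^{-2}$.

## 3. Crossing the level sets of $h/G$

Assume (G) throughout §§3–5. Take $z_4=y$ in (G), or let $z_4$ tend to the boundary point $y$. This gives
$$\min\{\theta(z_1,z_2),\theta(z_2,z_3)\}\le\kappa\,\theta(z_1,z_3)\qquad(z_1,z_2,z_3\in D),$$
where $\theta=\infty$ on the diagonal.

Fix $x\in D$ and put $\rho(z)=1/\theta(x,z)$. This function is continuous on $D$, and $\rho(x)=0$. The triples $(z,x,\xi)$ and $(x,\xi,z)$ give
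$$\theta(z,\xi)\ge\frac1{\kappa\max\{\rho(z),\rho(\xi)\}}, \tag{3.1}$$
$$\theta(z,\xi)\le\frac\kappa{\rho(z)}\qquad\text{if }\rho(z)>\kappa\rho(\xi). \tag{3.2}$$
For $r>0$ let $B_r=\{\rho\le r\}$ and $T_r=\inf\{t\ge0:\rho(X_t)\ge r\}$.

**Lemma 1.** (a) *If $\rho(z)\le r$, then $\mathbb P_z$-a.s. $T_r<\zeta$ and $\rho(X_{T_r})=r$.*

(b) *If $\rho(z)>r$, then $\mathbb P_z(X\text{ hits }B_r)=r/\rho(z)$.*

*Proof.* Since $G(x,\cdot)$ has no positive harmonic minorant in $D$, we have $\mathbb E_z[1/\rho(X_{\tau_n})]\to0$. Together with continuity of paths, this gives (a).

Outside $B_r$, the function $1/\rho$ is bounded and harmonic for $X$. Let $H$ be the hitting time of $B_r$. Optional stopping gives
$$1/\rho(z)=r^{-1}\mathbb P_z(H\le\tau_n)+\mathbb E_z[1/\rho(X_{\tau_n});\ \tau_n<H].$$
Letting $n\to\infty$ gives (b). ∎

The next lemma shows that a fixed proportion of the absorption by a layer occurs before the process has moved far beyond that layer.

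**Lemma 2.** *Let $M\ge1$ and $\beta>0$ satisfy*
$$\theta(z,\xi)\ge\beta/\rho(\xi)\qquad\text{whenever }M\rho(z)\le\rho(\xi). \tag{3.3}$$
*Let $\Lambda>\kappa$ and $0<r<R$, and let $W\ge0$ vanish outside $\{r\le\rho<R\}$. If $\rho(z)\le r/M$, then*
$$\mathbb E_z\exp\Big(-\int_0^{T_{\Lambda R}}W(X_t)\,dt\Big)\le1-\Big(\beta-\frac\kappa\Lambda\Big)p_W(x).$$

*Proof.* By monotone convergence we may take $W$ simple. By (2.4) and (3.3), $p_W(z)\ge\beta p_W(x)$. By (2.4) and (3.2), $p_W\le(\kappa/\Lambda)p_W(x)$ on $\{\rho=\Lambda R\}$.

Put $T=T_{\Lambda R}$. Inequality (2.2) and the strong Markov property give
$$p_W(z)\le\mathbb E_z\big[1-e^{-\int_0^TW(X_t)dt}\big]+\mathbb E_z\,p_W(X_T).$$
Since $\rho(X_T)=\Lambda R$, the three inequalities prove the lemma. ∎

**Proposition 3.** *Let $\Lambda=2\kappa^2$ and $V_k=V1_{\{\Lambda^k\le\rho<\Lambda^{k+1}\}}$ for $k\in\mathbb Z$. For every $z\in D$,*
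$$w_V(z)\le\exp\Big(-\frac1{8\kappa^3}\sum_{k:\ \Lambda^k\ge\rho(z)}\Lambda^{-k}\,\mathcal C(V_k)\Big).$$

*Proof.* By (3.1), condition (3.3) holds with $M=1$ and $\beta=1/\kappa$. Then $\beta-\kappa/\Lambda=1/(2\kappa)$.

Let $J$ be a finite set of integers $k$ of the same parity, all with $\Lambda^k\ge\rho(z)$. The time intervals $[T_{\Lambda^k},T_{\Lambda^{k+2}})$, $k\in J$, are disjoint. Apply the strong Markov property at their left endpoints, starting with the last, and use Lemma 2:
$$w_V(z)\le\mathbb E_z\prod_{k\in J}\exp\Big(-\int_{T_{\Lambda^k}}^{T_{\Lambda^{k+2}}}V_k(X_t)\,dt\Big)\le\exp\Big(-\frac1{2\kappa}\sum_{k\in J}p_{V_k}(x)\Big).$$
Exhaust each parity class and take the geometric mean of the two bounds. Finally, $p_{V_k}(x)\ge\Lambda^{-k-1}\mathcal C(V_k)$ by (2.6). ∎

**Proof of Theorem B, except for the limit of $c$.** By (2.7),
$$\Lambda^{-k}\mathcal C(V_k)\ge\frac1{1+\lambda}\int\frac{h^2V_k}{\rho}=\frac{I_{V_k}(x)}{1+\lambda}.$$
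Take $z=x$ in Proposition 3, so that the sum runs over all $k\in\mathbb Z$. We obtain
$$w_V(x)\le\exp\Big(-\frac{I_V(x)}{8\kappa^3(1+\lambda)}\Big). \tag{3.4}$$
The point $x\in D$ was arbitrary. ∎

**Lemma 4.** *Suppose $V=\sum_{j\ge0}W_j$, where $W_j\ge0$, $\rho$ is bounded on each set $\{W_j>0\}$, and $\sum_jp_{W_j}(x)<\infty$. Then $w_V\not\equiv0$.*

*Proof.* By (2.3), some tail $V'=\sum_{j>m}W_j$ satisfies $w_{V'}(x)>1/2$. Choose $r$ such that $V=V'$ outside $B_r$.

The strong Markov property gives $w_{V'}(x)\le\mathbb E_x\,w_{V'}(X_{T_{4r}})$. So there is $z$ with $\rho(z)=4r$ and $w_{V'}(z)>1/2$. By Lemma 1(b),
$$w_V(z)\ge w_{V'}(z)-\mathbb P_z(X\text{ hits }B_r)>1/4 .\qquad∎$$

**Proof of Theorem C.** Take $h=K_y$ and $x=x_0$, so that $\rho=K_y/G(x_0,\cdot)$. If the series diverges, Proposition 3 gives $w_V\equiv0$. If it converges, then $\sum_{k\ge0}p_{V_k}(x_0)<\infty$ by (2.6). Lemma 4 then applies to $V=V1_{\{\rho<1\}}+\sum_{k\ge0}V_k$. ∎

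## 4. Proof of Theorem A

The key step replaces $V$ by a smaller potential whose form bound does not depend on $V$.

**Lemma 5.** *Assume (H). There is $\lambda_0=\lambda_0(\Omega,L)$ such that every simple $V$ has a minorant $0\le V^*\le V$ with*
$$\lambda(V^*)\le\lambda_0\qquad\text{and}\qquad\int_QV^*=\Gamma_Q(V)\ \text{ for all }Q.$$

*Proof.* Let $\phi_Q\in H^1_0(2Q)$ be the minimizer for $\Gamma_Q(V)$. By truncation, $0\le\phi_Q\le1$. Its Euler equation in $2Q$ is
$$-\Delta\phi_Q=V_Q^*,\qquad V_Q^*:=V1_Q(1-\phi_Q).$$
Testing with $\phi_Q$ gives $\Gamma_Q(V)=\int V_Q^*$. For $f\in C_c^\infty(2Q)$, testing with $f^2/(1+\phi_Q)$ gives
$$\frac12\int V_Q^*f^2\le\int\Big(\frac{2f\,\nabla f\cdot\nabla\phi_Q}{1+\phi_Q}-\frac{f^2|\nabla\phi_Q|^2}{(1+\phi_Q)^2}\Big)\le\int|\nabla f|^2 .$$

Put $V^*=\sum_QV_Q^*$. Choose $\eta_Q\in C_c^\infty(2Q)$ with $0\le\eta_Q\le1$, $\eta_Q=1$ on $Q$, and $|\nabla\eta_Q|\le C/\ell_Q$. The cubes $2Q$ have bounded overlap, and $\delta\asymp\ell_Q$ on $2Q$. Hence, for $f\in C_c^\infty(\Omega)$,
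$$\int V^*f^2\le2\sum_Q\int|\nabla(\eta_Qf)|^2\le C\int\Big(|\nabla f|^2+\frac{f^2}{\delta^2}\Big)\le\lambda_0\,\mathcal E(f).\qquad∎$$

**Necessity.** For simple $V$ we have $w_V\le w_{V^*}$. Applying (3.4) to $V^*$ gives
$$w_V(z)\le\exp\Big(-\frac1{C\,h(z)}\sum_Q\Gamma_Q(V)\,\inf_Q\big(G(z,\cdot)\,h\big)\Big)\qquad(z\in D). \tag{4.1}$$
By monotone convergence, (4.1) holds for every Borel $V\ge0$. It holds for both choices of $h$, so it also bounds $G^V/G$ for arbitrary $V$.

Now take $h=K_y$. With $z=x_0$, Harnack's inequality and (4.1) give $\tilde K_y^V(x_0)\le e^{-S_V(y)/C}$. For any other $z$, Harnack's inequality gives $G(z,\cdot)\ge c_z\,G(x_0,\cdot)$ outside a compact subset of $\Omega$, with $c_z>0$. Each term of $S_V(y)$ is finite. So $S_V(y)=\infty$ implies $w_V\equiv0$.

**Sufficiency.** In (1.2) use $f=h\phi$, where $\phi\in H^1_0(2Q)$ and $0\le\phi\le1$. By (2.1) and Harnack's inequality,
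$$\mathcal C(V1_Q)\le C\,h(x_Q)^2\,\Gamma_Q(V).$$
If $x_0\notin2Q$, then (2.6) and Harnack's inequality give
$$p_{V1_Q}(x_0)\le C\,G(x_0,x_Q)K_y(x_Q)\,\Gamma_Q(V).$$
If $S_V(y)<\infty$, Lemma 4 applied to $V=\sum_QV1_Q$ shows that $y$ is finely regular. The bound $\tilde K_y^V(x_0)\ge1-CS_V(y)$ follows from (2.3). ∎

## 5. The constant tends to 1

We keep the notation of §3 and show that $\beta$ in (3.3) can be taken close to $1$.

**Lemma 6.** *For each $\varepsilon\in(0,1)$ there is $M=M(\kappa,\varepsilon)$ such that (3.3) holds with $\beta=1-\varepsilon$.*

*Proof.* Put $b=4\kappa^2$.

*Step 1.* Suppose $B_r=F_1\cup F_2$, with $F_1,F_2$ closed in $D$. We claim that there is an index $i$ such that, from every point of $B_r$, the process hits $F_i$ before $T_{br}$ with probability at least $1/b$.

Let $\pi_i(z)=\mathbb P_z(X_t\in F_i\text{ for some }t>0)$. By Hunt's theorem, $h\pi_i$ is the balayage of $h$ on $F_i$. It is harmonic outside $B_r$ and is dominated by the Green potential $rh/\rho=rG(x,\cdot)/h(x)$. By the Riesz representation,
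$$\pi_i=\int\theta(\cdot,\xi)\,d\nu_i(\xi)$$
for a measure $\nu_i$ carried by $B_r$.

Choose $z'$ with $\rho(z')>\kappa r$, which is possible by Lemma 1(a). Lemma 1(b) and (3.2) give
$$\frac r{\rho(z')}\le\pi_1(z')+\pi_2(z')\le\frac{\kappa}{\rho(z')}\big(\nu_1(D)+\nu_2(D)\big).$$
So $\nu_i(D)\ge r/(2\kappa)$ for some $i$. By (3.1), $\pi_i\ge1/(2\kappa^2)=2/b$ on $B_r$. The probability of returning to $B_r$ after $T_{br}$ is $1/b$, so the claim follows.

*Step 2.* Fix $\xi\ne x$. Put $q=\rho(\xi)\theta(\cdot,\xi)$ and $R=\rho(\xi)/(2\kappa)$. The function $q$ is harmonic for $X$ off $\xi$, and $q(x)=1$. By (3.2) and symmetry, $0\le q\le\kappa$ on $B_R$.

Let $br\le R$, and let $m$ be the average of $\inf_{B_{br}}q$ and $\sup_{B_{br}}q$. Apply Step 1 to $F_1=B_r\cap\{q\ge m\}$ and $F_2=B_r\cap\{q\le m\}$. Stop $q(X_t)$ at the earlier of $T_{br}$ and the hitting time of $F_i$. This gives
$$\operatorname{osc}_{B_r}q\le\Big(1-\frac1{2b}\Big)\operatorname{osc}_{B_{br}}q .$$
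Every $B_r$ contains $x$. Iterating, we get $|q-1|\le\kappa(1-\frac1{2b})^j$ on $B_{b^{-j}R}$. Choose $j$ so that this is at most $\varepsilon$, and take $M=2\kappa b^j$. ∎

**End of the proof of Theorem B.** We may take $V$ simple. Fix $\varepsilon\in(0,1/4)$. Let $\Lambda=\max\{M(\kappa,\varepsilon),\kappa/\varepsilon\}$, and choose an integer $n$ with $n/(n+2)\ge1-\varepsilon$. Put
$$W_k=V1_{\{\Lambda^k\le\rho<\Lambda^{k+n}\}}.$$

When $k$ runs through one residue class modulo $n+2$, the intervals $[T_{\Lambda^{k-1}},T_{\Lambda^{k+n+1}})$ are disjoint. Argue as in Proposition 3, using Lemmas 2 and 6, and take the geometric mean over the residue classes. This gives
$$w_V(x)\le\exp\Big(-\frac{1-2\varepsilon}{n+2}\sum_{k\in\mathbb Z}p_{W_k}(x)\Big).$$

By (2.4), (2.5) and (2.7),
$$I_{W_k}(x)-p_{W_k}(x)=\int\frac{h^2W_k\,p_{W_k}}\rho\le\Lambda^{-k}\Big(\int h^2W_k-\mathcal C(W_k)\Big)\le\lambda\Lambda^{-k}\int h^2W_k\le\lambda\Lambda^nI_{W_k}(x).$$
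Also $\sum_kI_{W_k}(x)=nI_V(x)$. So if $\lambda\le\varepsilon\Lambda^{-n}$, then
$$w_V(x)\le e^{-(1-2\varepsilon)(1-\varepsilon)^2I_V(x)}\le e^{-(1-4\varepsilon)I_V(x)}.$$
The threshold $\varepsilon\Lambda^{-n}$ depends only on $\kappa$ and $\varepsilon$. ∎

**Proof of the Corollary.** We may assume $\varepsilon<1$. By (H), we can write $V=V'+V''$ with both terms nonnegative, $V'$ bounded and compactly supported in $\Omega$, and $\lambda(V'')$ as small as we wish. Theorem B then gives $G^V\le G^{V''}\le Ge^{-(1-\varepsilon)I_{V''}}$. It remains to show that $I_{V'}(x,y)$ is bounded.

Take $o\in\Omega\setminus\operatorname{supp}V'$ and put $g=G(\cdot,o)$. Condition (G) for $(x,z,y,o)$ yields
$$\frac{G(x,z)G(z,y)}{G(x,y)}\le\kappa\,g(z)\Big(\frac{G(x,z)}{g(x)}+\frac{G(y,z)}{g(y)}\Big).$$
We have $G(V'g)\le Cg$ on $\operatorname{supp}V'$, hence everywhere by the domination principle. So $I_{V'}(x,y)\le2\kappa C$ for $x,y\ne o$. Three different choices of $o$ cover all pairs $(x,y)$. ∎

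## 6. Domains satisfying (G)

The following consequence of Ancona's theory is included for completeness.

**Proposition 7.** *If $\Omega$ satisfies (H) and is Gromov hyperbolic for the quasihyperbolic metric $|dx|/\delta$, then (G) holds.*

Uniform and inner uniform domains are Gromov hyperbolic [6]. So are simply connected planar domains, by Koebe's theorem. Condition (H) holds when the complement satisfies a uniform capacity density condition [1]. This covers the examples in §1.2.

*Proof.* Replace $\delta$ by a comparable regularized distance, and let $d$ be the distance of the metric $|dx|/\delta$. This metric is complete, Gromov hyperbolic and of bounded geometry. The operator $\delta^2L$ is adapted to it in the sense of [2], and is weakly coercive by (H); compare [4, §2]. Put
$$\mathcal G(u,v)=(\delta(u)\delta(v))^{(N-2)/2}G(u,v).$$
Ancona's inequality ([2], [3, Ch. V]; see also [12]) states that
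$$\mathcal G(u,v)\asymp\mathcal G(u,p)\,\mathcal G(p,v) \tag{6.1}$$
whenever $p$ lies on a geodesic $[u,v]$ and $d(u,p),d(p,v)\ge1$.

The dual form of (H) is $\iint G(u,v)f_1(u)f_2(v)\,du\,dv\le C\|\delta f_1\|_2\|\delta f_2\|_2$. With Harnack's inequality it gives $\mathcal G\le C$ where $d\ge1$. The standard interior estimates then give $\mathcal G\asymp\Phi(d)$ where $d\le1$. Here $\Phi(t)=\max(1,t^{2-N})$ if $N\ge3$, and $\Phi(t)=\max(1,\log(1/t))$ if $N=2$.

Let $F=\mathcal G/\Phi(d)$, with $F=1$ on the diagonal. Then $F$ is bounded. It changes by a bounded factor when either variable moves a bounded distance. Hence $F$ satisfies (6.1) for every $p$ within bounded distance of $[u,v]$.

Condition (G) says that the two smallest of the three products $G_{12}G_{34}$, $G_{13}G_{24}$, $G_{14}G_{23}$ are comparable. It is unchanged if $G$ is replaced by $\mathcal G$. We first prove it for $F$, allowing coincident points.

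By tree approximation, after relabelling there are points $p,q$ such that the broken geodesics $z_1pz_2$, $z_3qz_4$ and $z_ipqz_j$ ($i\le2<j$) are minimizing up to a bounded additive error. Put $\Pi=F(z_1,p)F(z_2,p)F(z_3,q)F(z_4,q)$. Then
$$F_{12}F_{34}\asymp\Pi,\qquad F_{13}F_{24}\asymp F_{14}F_{23}\asymp\Pi\,F(p,q)^2\le C\Pi .$$
This proves (G) for $F$. Taking two of the points equal shows that $F(u,p)F(p,v)\le CF(u,v)$ for all $u,p,v$.

If all six distances $d_{ij}$ are at least $1$, then $\mathcal G_{ij}=F_{ij}$ and we are done. Otherwise relabel so that $d_{12}<1$ is the smallest. For $j=3,4$, the distances $d_{1j}$ and $d_{2j}$ agree within a factor $2$. Therefore
$$\mathcal G_{13}\mathcal G_{24}\asymp\mathcal G_{14}\mathcal G_{23}\asymp\mathcal G_{13}\mathcal G_{14}.$$
Since $\min(d_{13},d_{14})\ge d_{12}$ and $\max(d_{13},d_{14})\ge d_{34}/2$, we have $\Phi(d_{13})\Phi(d_{14})\le C\Phi(d_{12})\Phi(d_{34})$. Also $F_{13}F_{14}\le CF_{34}$ and $F_{12}\asymp1$. Hence $\mathcal G_{13}\mathcal G_{14}\le C\mathcal G_{12}\mathcal G_{34}$, which proves (G). ∎

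## 7. Sharpness

### 7.1. Form-boundedness in Theorem B

**Proposition 8.** *Let $U\ge0$ be Borel, $y\in\Omega$ and $c>0$. Suppose that $G^V(x,y)\le G(x,y)e^{-cI_V(x,y)}$ for all $x\ne y$ and all $0\le V\le U$. Then $\lambda(U)\le16/c$.*

In particular, the constant in Theorem B cannot exceed $16/\lambda$.

*Proof.* Let $h=G(\cdot,y)$, and let $V\le U$ be simple. As $x\to y$ we have $h(x)\to\infty$ and $h(x)I_V(x)\to\int h^2V$. By (2.4) and (2.5), also $h(x)p_V(x)\to\mathcal C(V)$. The hypothesis $p_V\ge1-e^{-cI_V}$ therefore gives
$$c\int h^2V\le\mathcal C(V).$$

We now use Maz'ya's truncation argument [15]. For $f\in C_c^\infty(D)$ and $j\in\mathbb Z$, put $\psi=|f|/h$ and $\psi_j=\min\{1,(2^{1-j}\psi-1)_+\}$. Take $V=\min(U,n)1_{\{\psi\ge2^j\}}$, test (1.2) with $h\psi_j$, and let $n\to\infty$. By (2.1),
$$c\int_{\{\psi\ge2^j\}}h^2U\le4^{1-j}\int_{\{2^{j-1}<\psi<2^j\}}h^2\,\mathbf A\nabla\psi\cdot\nabla\psi .$$
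Multiply by $4^{j+1}$ and sum over $j$. This gives $c\int Uf^2\le16\,\mathcal E(f)$, and $C_c^\infty(D)$ is dense in $H^1_0(\Omega)$. ∎

### 7.2. The integral test fails just beyond Ancona's class

Let $\Omega$ be the unit ball, $N\ge3$, $L=-\Delta$, and let $\omega>0$ satisfy $\omega(t)\to\infty$ as $t\to0$. Choose distinct Whitney cubes $Q_j$, $j\ge2$, meeting the radius that ends at $y$. Take their sides $\ell_j$ so small that $\omega(\delta)\delta^{-2}\ge2^{jN}\ell_j^{-2}$ on $Q_j$. Put
$$V=2^{jN}\ell_j^{-2}\ \text{ on }B(x_{Q_j},2^{-j}\ell_j),\qquad V=0\ \text{ elsewhere}.$$
Then $V\le\omega(\delta)\delta^{-2}$.

For large $j$ we have $G(x_0,\cdot)K_y\asymp\ell_j^{2-N}$ on $Q_j$. So each such ball contributes at least a fixed constant to (1.1), and the integral diverges. On the other hand, $\Gamma_{Q_j}(V)$ is at most the capacity of the ball in $2Q_j$, which is at most $C(2^{-j}\ell_j)^{N-2}$. Thus $S_V(y)<\infty$, and $y$ is finely regular.

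### 7.3. Failure in a John domain

**Proposition 9.** *For $L=-\Delta$ there are a bounded planar John domain satisfying (H), a potential $0\le V\le\delta^{-2}$, and a minimal Martin boundary point that is finely regular although the integral (1.1) diverges.*

*Proof.* For $j\ge1$ put
$$r_j=\exp(-8^j),\qquad\varepsilon_j=2^{-j-2},\qquad a_j=\varepsilon_jr_j,\qquad J_j=(r_j-a_j,r_j+a_j).$$
Let $\mathbb D^\pm$ be the open upper and lower halves of the unit disc. Put $\Omega=\mathbb D^+\cup\mathbb D^-\cup\bigcup_jJ_j$ and $x_0=-i/2$.

This is a John domain: use John curves in the two half-discs, and join their centres through $J_1$. Every disc of radius $r<1$ centred on $\partial\Omega$ contains a segment of length $r/10$ in the complement of $\Omega$. So (H) holds by [1].

*Step 1: $G(x_0,\cdot)\le Ca_j$ on $J_j$.* In the upper half-plane let
$$s_j(z)=\operatorname{Im}\Big(\sqrt{(z-r_j)^2-a_j^2}-(z-r_j)\Big)$$
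be the Poisson integral of $\sqrt{(a_j^2-(t-r_j)^2)_+}$. Extend it evenly across the real axis. Then $0\le s_j\le a_j$.

The upward normal derivative of $s_j$ equals $-1$ on $J_j$. At $t\in J_i$ with $i\ne j$ we have $|t-r_j|\ge r_j/2$, so this derivative is
$$\big(1-a_j^2(t-r_j)^{-2}\big)^{-1/2}-1\le4\varepsilon_j^2 .$$
Since $\sum_j4\varepsilon_j^2=1/12$, the even function $s=|\operatorname{Im}z|+2\sum_js_j$ has negative upward derivative on every $J_i$. So $s$ is positive and superharmonic in $\Omega$. Hence $G(x_0,\cdot)\le Cs$ outside a small disc about $x_0$. On $J_j$ we have $s=2s_j\le2a_j$.

*Step 2: a minimal harmonic function.* Let $v(z)=(|z|^{-2}-1)\operatorname{Im}z$ on $\mathbb D^+$, and $v=0$ on $E=\Omega\setminus\mathbb D^+$. Then $v$ is minimal harmonic in $\mathbb D^+$. In $\Omega$ we have $\Delta v=\mu$, where $\mu=(t^{-2}-1)\,dt$ on $\bigcup_jJ_j$. By Step 1, $G\mu(x_0)\le C\sum_j\varepsilon_j^2<\infty$. So $h=v+G\mu$ is positive and harmonic in $\Omega$.

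Let $R$ denote reduction on $E$. The measure $\mu$ is carried by $E$, and $E$ is not thin at any of its points. Hence $R_h=R_{G\mu}=G\mu$.

Suppose $0\le u\le h$ is harmonic. Additivity of reduction gives $0\le u-R_u\le h-R_h=v$. By minimality of $v$, $u-R_u=\alpha v$ for some $\alpha\in[0,1]$. The harmonic function $u-\alpha h=R_u-\alpha G\mu$ is bounded in modulus by the Green potential $G\mu$, so it vanishes. Thus $h$ is minimal, and $h=h(x_0)K_y$ for a minimal Martin point $y$.

*Step 3: the potential.* Let
$$\Sigma=\{0<|z|<1/4,\ |\arg z+\pi/2|<\pi/4\},\qquad V=|z|^{-2}1_\Sigma .$$
Since $0\in\partial\Omega$, we have $V\le\delta^{-2}$. Since $Vv=0$, the function $v$ is a nonzero $(\Delta-V)$-subharmonic minorant of $h$. So $y$ is finely regular.

We have $h(r_j+ia_j/2)\ge v(r_j+ia_j/2)\ge c\,a_j/r_j^2$. Harnack's inequality in the disc $B(r_j,a_j)\subset\Omega$ gives $h\ge c\,a_j/r_j^2$ on the middle half of $J_j$. For $t\in J_j$ and $z\in\Sigma$ with $|z|\ge r_j$, the Poisson kernel of $\mathbb D^-$ satisfies
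$$\frac{|\operatorname{Im}z|}\pi\Big(\frac1{|z-t|^2}-\frac1{|1-tz|^2}\Big)\ge\frac c{|z|}.$$
So $h(z)\ge c\,\varepsilon_j^2/|z|$ for these $z$. Also $G(x_0,z)\ge G_{\mathbb D^-}(x_0,z)\ge c|z|$ on $\Sigma$. Therefore, with constants independent of $j$,
$$\int G(x_0,\cdot)\,Vh\ \ge\ c\,\varepsilon_j^2\int_{r_j}^{1/4}\frac{dr}r\ =\ c'\,4^{-j}(8^j-\log4).$$
Letting $j\to\infty$ shows that (1.1) diverges. ∎
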